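# Quantum Limits of Density-Stripe Readout in Spin-Orbit-Coupled Spin-1 Interferometers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how precisely an interferometric phase can be read from the density stripes of a Raman-dressed spin-1 Bose gas. The analysis is fully quantum and covers density correlations of every order. For direct imaging, we obtain the exact large-$N$ Fisher information optimized over all $N$-atom states. The formula holds for bosons under any full-rank single-atom measurement, including cases where the channel-extension bound is not tight. If a linear pulse may precede the image, entanglement improves the Fisher information by exactly $1/(1-\gamma)$, where $\gamma$ is the single-atom readout efficiency. At weak Raman coupling the gain is a few percent at most, and the image stays far from the standard quantum limit. Interactions applied after phase imprinting remove this restriction. We solve the critical spin-mixing echo at every $N$ and show that a stripe image can recover its sensitivity, which peaks at $1.07N^2$. A slower echo, based on the Raman-induced twisting, brings a single image exponentially close to the Heisenberg limit $4N^2$.

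## I. Introduction

Spin-exchange collisions make spinor Bose-Einstein condensates a source of entangled states for interferometry [1,2]. Raman dressing makes these collisions tunable and locks spin to momentum, so that spin coherence appears as stripes in the total density [3]. Zheng *et al.* [4] recently proposed interferometers based on this system. Truncated-Wigner calculations for 100 atoms indicated Heisenberg scaling in an echo protocol, and mean-field simulations showed that an imprinted phase displaces the stripes. They left open whether spatial observables can reach quantum-enhanced sensitivity.

Earlier work gives partial guidance. Atom positions in the interference pattern of two overlapping clouds can yield sub-shot-noise precision [5]. Raman stripes, however, are faint, so imaging them is a noisy measurement. Len *et al.* [6] showed that independent readout noise limits the gain from entanglement to a constant factor, unless a collective operation precedes the detector (see also Ref. [7]). They bounded this factor with the channel-extension method [8] and saturated the bound for qubits with bit-flip errors. In general, attaining that bound relies on error correction and noiseless ancillas [9], which a density image does not provide. Exact limits for two-mode symmetric probes under several types of decoherence were obtained in Ref. [10].

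In this work, we answer the question of Ref. [4]. Our main result is the exact asymptotic precision of a bosonic interferometer read out by a fixed noisy single-atom measurement. To our knowledge it was not previously known in this generality. For the stripes it lies strictly below the channel-extension bound, and it rules out a useful quantum enhancement of direct imaging at weak coupling. We then give two echo protocols in which the stripes do reach Heisenberg scaling. One of them asymptotically saturates the Heisenberg limit.

The paper is organized as follows. Section II describes a density image as a measurement on the effective spinor. Section III treats the sequential protocol, and Sec. IV the echo protocols. Section V discusses the scope of the results. Proofs are given in the appendices.

## II. Effective spinor description of a density image

We set $\hbar=1$ and consider $N$ atoms with single-particle Hamiltonian

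$$
\mathcal H_{\rm SOC}=\frac{(\mathbf k-2k_rF_z\mathbf e_x)^2}{2m}+\frac{\Omega}{\sqrt2}F_x+\delta F_z+\epsilon F_z^2 . \tag{1}
$$

Here $F_{x,y,z}$ are the spin-1 matrices, $\Omega$ is the Raman coupling, and $E_r=k_r^2/2m$ is the recoil energy. At weak coupling the lowest band has three minima. As in Refs. [3,4], we keep the three dressed modes

$$
\varphi_j(\mathbf r)=\phi(\mathbf r)\,e^{ijKx}\,\boldsymbol\zeta_j,\qquad j=0,\pm1,\qquad K\simeq2k_r ,
$$

whose common envelope $\phi$ is smooth on the scale $1/K$. Their dynamics is governed by [3]

$$
H=\frac{\lambda}{2N}L^2-\chi L_z^2+\delta L_z+\tilde\epsilon L_{zz},\qquad
\lambda=(g_2+g_0a^2)\bar n,\qquad \chi=\frac{g_0a^2\bar n}{2N}. \tag{2}
$$

The collective operators $L_i$ and $L_{zz}$ are built from $F_i$ and $F_z^2$ in the dressed basis. The constants $g_{0,2}$ are the interaction strengths, $\bar n$ is the mean density, $\tilde\epsilon$ is the shifted quadratic detuning, and $a\simeq\Omega/4E_r$. The twisting term $\chi L_z^2$ vanishes in the zero-magnetization sector used in Ref. [4].

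Stripes arise because the spinors $\boldsymbol\zeta_j$ are not orthogonal. With $\nu=\Omega/8E_r$, perturbation theory gives $\boldsymbol\zeta_0\simeq(-\nu,1,-\nu)$ and $\boldsymbol\zeta_{1}\simeq(1,-\nu,\nu^2/4)$, and $\boldsymbol\zeta_{-1}$ is the mirror image of $\boldsymbol\zeta_1$. Hence

$$
\boldsymbol\zeta_0\cdot\boldsymbol\zeta_{\pm1}=-a,\qquad \boldsymbol\zeta_1\cdot\boldsymbol\zeta_{-1}=a_2\simeq\tfrac38a^2 .
$$

An ideal image records every atomic position without resolving the spin. Positions carry information only through $\xi=Kx+\pi$ modulo $2\pi$. For a many-body state $\rho$, their joint density is

$$
p(\xi_1,\dots,\xi_N)={\rm Tr}\big[\rho\,E(\xi_1)\otimes\cdots\otimes E(\xi_N)\big], \tag{3}
$$

$$
E(\xi)=1+\sqrt2a\,(F_x\cos\xi+F_y\sin\xi)+a_2(X_2\cos2\xi+Y_2\sin2\xi). \tag{4}
$$

Here $X_2=|1\rangle\langle-1|+{\rm H.c.}$ and $Y_2=-i|1\rangle\langle-1|+{\rm H.c.}$ Throughout, $\int$ denotes the average over the variables $\xi$, so $\int E=1$. The smallest and largest eigenvalues of $E(\xi)$ are

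$$
e_\pm=1+a_2/2\pm\sqrt{2a^2+a_2^2/4}.
$$

For illustration we use $\Omega=0.65E_r$, as in Ref. [4]. To leading order this gives $a^2=0.026$, $a_2=0.010$, and $e_-=0.775$.

The phase is imprinted by $e^{-i\theta\Lambda}$, where $\Lambda$ is the sum of a single-atom generator $h$ over all atoms. Our figure of merit is the Fisher information of the image,

$$
\mathcal I=\int\frac{(\partial_\theta p)^2}{p}.
$$

Any statistic $Y$ of the image, including any density correlation function, obeys $(\partial_\theta\langle Y\rangle)^2/{\rm Var}\,Y\le\mathcal I$. For $\Lambda=L_z$, the standard quantum limit (SQL) is $4N$ and the Heisenberg limit is $4N^2$.

## III. Sequential protocol with stripe readout

In the sequential protocol, an arbitrary state is prepared, the phase is imprinted, and the gas is imaged.

### A. Bounds at every atom number

Write $\dot E=i[h,E]$. We call a matrix function $C(\xi)$ *admissible* if $C+C^\dagger=\dot E$ and $\int C=0$. Appendix A shows that every admissible $C$ gives

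$$
\mathcal I\le N\,{\rm Tr}\big[\rho^{(1)}\alpha_C\big],\qquad \alpha_C=4\int C^\dagger E^{-1}C, \tag{5}
$$

where $\rho^{(1)}$ is the normalized one-body density matrix. Minimizing $N\|\alpha_C\|$ over $C$ gives the channel-extension bound [6,8] for this measurement.

For $h=F_z$ and $2|a_2|\le a$, the choice $C=\dot E/2$ yields

$$
\mathcal I\le 2a^2N/e_- . \tag{6}
$$

In our example the right-hand side is $0.068N$, more than 17 dB short of the SQL.

States of definite magnetization, such as those grown from the polar state, are more restricted still. They are invariant under $e^{-i\theta L_z}$, so Eq. (3) gives $\mathcal I=0$. A mean-field profile has a definite stripe position, but in the quantum state this position is random from shot to shot.

Reference [4] suggests comparing the stripes before and after imprinting. This can be done by extracting and imaging part of the cloud first. For such states the two images together obey $\mathcal I\le a^2N/2e_-$ (Appendix A).

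### B. Exact limit for large atom number

We now find the optimal coefficient of $N$. The result does not depend on the special form (4). We allow $d$ modes, any generator $h$, and any measurement with $\int E=1$ and $0<e_-\le E(\xi)\le e_+<\infty$. Finite imaging resolution and detection efficiency are included, since they only modify $E$.

Fix a normalized single-atom state $\psi$. Regard the vectors $u\perp\psi$ as a real vector space with scalar product $(u,u')={\rm Re}\langle u|u'\rangle$, and define

$$
p_\psi(\xi)=\langle\psi|E(\xi)|\psi\rangle,\qquad
s_u(\xi)=\frac{{\rm Re}\langle\psi|E(\xi)|u\rangle}{p_\psi(\xi)},\qquad
M_\psi u=\int s_u\,E\psi . \tag{7}
$$

The operator $M_\psi$ acts on this space and satisfies $(u',M_\psi u)=\int p_\psi s_us_{u'}$. For the variation $\psi+\theta u/2$, the quantum Fisher information is $\|u\|^2$ and the measured information is $(u,M_\psi u)$. Thus $M_\psi$ describes how efficiently one atom is read out. Its largest eigenvalue over all states,

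$$
\gamma=\max_\psi\|M_\psi\|\le1-e_- ,
$$

is the efficiency constant introduced in Ref. [6].

Phase imprinting produces the variation $v=-2i(h-\langle h\rangle_\psi)\psi$. Unentangled atoms therefore give at best $N\mathcal I_1$, with $\mathcal I_1=\max_\psi(v,M_\psi v)$.

**Theorem.** *Let $\mathcal I_N^{\max}$ be the largest Fisher information over all states of $N$ bosons. Then*

$$
\lim_{N\to\infty}\frac{\mathcal I_N^{\max}}{N}=\kappa_*\equiv\max_\psi\Big(v,\frac{M_\psi}{1-M_\psi}\,v\Big), \tag{8}
$$

*and $\mathcal I_N^{\max}\le\kappa_*N+O(N^{2/3})$. The limit is approached by spin-squeezed states and a statistic of the form $\sum_if(\xi_i)$.*

The proof is given in Appendix B. Its key step is that a noisy detector effectively discards a few atoms, and these atoms can be used to identify the orbital $\psi$ of the remaining bosons. The function $C$ in Eq. (5) can then be adapted to $\psi$. The channel-extension bound must use one $C$ for all states.

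Equation (8) has a simple interpretation. The estimation noise per unentangled atom is $M_\psi^{-1}$, and one unit of it is quantum projection noise. Entanglement can remove that unit and nothing more.

The result simplifies further if an arbitrary single-atom pulse $R$, common to all atoms, may be applied before the image. Such a pulse replaces $h$ by $RhR^\dagger$. For $h=F_z$ we have $\|v\|^2\le4$. Equality holds, with $v$ along any chosen unit vector $u\perp\psi$, when $R$ maps $(|1\rangle+|-1\rangle)/\sqrt2$ to $\psi$ and $-i(|1\rangle-|-1\rangle)/\sqrt2$ to $u$. The error term in the theorem is uniform in $R$, so

$$
\lim_{N\to\infty}\frac{\mathcal I_N^{\max}}{N}=\frac{4\gamma}{1-\gamma}\qquad\text{(with an optimal pulse)}. \tag{9}
$$

Unentangled atoms give $4\gamma$. The gain from entanglement is therefore exactly $1/(1-\gamma)$, and **the asymptotic sensitivity beats the SQL if and only if $\gamma>1/2$.**

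### C. Weak Raman coupling

For the stripe measurement (4), Appendix C shows that

$$
a^2\le\gamma\le\frac{a^2+a_2^2/2}{e_-}. \tag{10}
$$

In our example $\gamma<0.035$, far below the threshold. For any generator, entanglement then improves the asymptotic Fisher information by less than 4%.

For the bare stripe displacement, with $h=F_z$ and no pulse, we find

$$
\mathcal I_1=a^2+O(a^4),\qquad \frac{\kappa_*}{\mathcal I_1}=1+\frac{a^2}{2}+O(a^3). \tag{11}
$$

The leading correction is 1.3% in our example. In contrast, every admissible $C$ satisfies

$$
\|\alpha_C\|\ge(24-16\sqrt2)\,a^2/e_+\simeq1.37\,a^2/e_+ . \tag{12}
$$

The channel-extension bound thus leaves room for a gain of at least 37% as $a\to0$, whereas the true gain vanishes in that limit.

## IV. Echo protocols with stripe readout

To overcome Eq. (9), the atoms must interact between phase imprinting and imaging. We use the known principle of interaction-based readout [11,12], with the interactions supplied by Eq. (2). During the interacting stages we set $\delta=\tilde\epsilon=0$.

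### A. Critical spin-mixing echo

We first consider the protocol of Ref. [4], which builds on Ref. [13]. The polar state $|P\rangle$, with all atoms in $\varphi_0$, evolves for a time $t$. The phase is imprinted with the collective operator $Q_{yz}$ built from $F_yF_z+F_zF_y$, and the evolution is undone by reversing $\lambda$.

An ideal measurement of $Q_{yz}$ has $(\Delta\theta)^{-2}=S^2/N$, where $S=\partial_\theta\langle Q_{yz}\rangle$ at $\theta=0$. Appendix D shows that, for every $N$,

$$
S=-\frac N\lambda\frac{d\langle N_0\rangle}{dt}
=2\sum_lW_l\,(N-l)\frac{(l+1)(l+2)}{2l+1}\sin\frac{(2l+3)\lambda t}{N}, \tag{13}
$$

$$
W_l=\frac{(2l+1)\,N!}{(N-l)!!\,(N+l+1)!!},\qquad l=N,N-2,\dots\ge0 .
$$

Here $N_0$ is the population of $\varphi_0$ during the forward evolution. Its relaxation was derived and observed by Evrard *et al.* [14]. Equation (13) shows that the relaxation rate fixes the echo sensitivity.

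At fixed $\tau=\sqrt{2/N}\,\lambda t$,

$$
\lim_{N\to\infty}\frac{S^2}{N^3}=2\big[\tau+(1-2\tau^2)D(\tau)\big]^2, \tag{14}
$$

where $D(\tau)=\int_0^\infty e^{-x^2}\sin(2x\tau)\,dx$ is Dawson's function. The right-hand side peaks near $\tau=0.6$, where $D=0.4748$, at the value $1.07$. This proves the Heisenberg scaling inferred numerically in Ref. [4] and gives its coefficient.

To transfer the signal to the stripes, we apply a quadratic Zeeman pulse, let spin mixing act for a further time $t'$, and apply a second quadratic Zeeman pulse. The extra evolution magnifies the signal by $\Gamma=\sqrt{1+4\lambda^2t'^2}$. For large $N$ at fixed $\lambda t'$, the single Fourier component $Y=\sum_i\cos\xi_i$ of the image gives (Appendix D)

$$
\mathcal I\ge\frac{a^2\Gamma^2}{1-a^2+a^2\Gamma^2}\,\frac{S^2}{N}-o(N^2). \tag{15}
$$

The stripes show Heisenberg scaling even for $t'=0$, at the cost of a factor $a^2$. For $|\lambda|t'\gg1/a$, a time independent of $N$, they recover the full sensitivity of the spin measurement.

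### B. Twisting echo at the Heisenberg limit

The preceding protocol cannot reach $4N^2$. A quadratic Zeeman pulse maps $Q_{yz}$ to $L_x$ and preserves the sector $L_z=0$. In that sector $4\langle L_x^2\rangle=2\langle L^2\rangle\le2N(N+1)$, which bounds the quantum Fisher information.

The twisting term in Eq. (2) allows us to go further, using the cat-state sequence of Refs. [15,16]. Let $|+\rangle$ be the striped product state with all atoms in $F_x=+1$. Let $|-\rangle=\Pi|+\rangle$, with $\Pi=e^{i\pi L_z}$, be the same pattern displaced by half a period. Both states belong to the multiplet $L=N$, where $L^2$ is constant. Since $L_z$ has integer eigenvalues, evolution for a time $T=\pi/2\chi$ gives, up to a phase,

$$
U=e^{i\pi L_z^2/2}=e^{i\pi/4}(1-i\Pi)/\sqrt2 .
$$

We apply $U$, imprint the phase with $L_z$ between two opposite $\pi/2$ spin rotations about $y$, and apply $U$ again. Up to a phase, the final state is

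$$
Ue^{-i\theta L_x}U|+\rangle=\sin(N\theta)\,|+\rangle+\cos(N\theta)\,|-\rangle . \tag{16}
$$

No interaction has to be reversed. The interactions may also stay on during imprinting, because they act identically on the two components $L_z=\pm N$.

The readout consists of deciding which of the two stripe positions the image favors. Appendix E shows that this binary outcome gives

$$
\mathcal I\ge\frac{4N^2V^2\sin^2(2N\theta)}{1-V^2\cos^2(2N\theta)},\qquad
V\ge1-\exp\!\Big(-\frac{\eta Na^2}{2+|a_2|}\Big), \tag{17}
$$

where $\eta$ is the probability of detecting each atom. At the working point $\theta=\pi/4N$,

$$
4N^2\Big[1-e^{-\eta Na^2/(2+|a_2|)}\Big]^2\le\mathcal I\le4N^2 . \tag{18}
$$

A single image thus approaches the Heisenberg limit exponentially fast at any nonzero contrast. In our example, about 400 detected atoms suffice for 99% of the limit. Asymptotically, this is 3.7 times the peak of Eq. (14).

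The cost is time. The duration $T=\pi N/(g_0\bar na^2)$ is about $N\times30$ ms for the parameters of Ref. [4], well beyond present condensate lifetimes at such atom numbers. The critical echo needs only a time of order $\sqrt N/|\lambda|$.

## V. Discussion and outlook

We have determined when density stripes give access to quantum-enhanced sensitivity. Without interactions in the readout, the asymptotic optimum is given by Eqs. (8) and (9). At weak Raman coupling it lies within a few percent of the mean-field value, whatever correlations are analyzed. With interactions in the readout, the same image reaches Heisenberg scaling through spin mixing, and the Heisenberg limit through twisting.

The theorem concerns bosons in finitely many modes and a measurement acting on each atom separately. It should therefore also apply to other matter-wave interferometers with imperfect detection. The weaker bound (6) holds at every $N$ and does not require a common spatial envelope (Appendix A). The echo results assume the effective Hamiltonian (2), ideal pulses, and no decoherence before the image. All sensitivities refer to small phase shifts around a known working point.

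Two directions appear promising. Faster cat-state protocols [17] could shorten the twisting echo. Continuous probing of the stripes is not described by Eq. (3) and may evade the direct-imaging limit.

## Appendix A: Bounds at finite $N$

Let $\mathbf E=\bigotimes_iE(\xi_i)$ and $B=\sum_iB_i$, where $B_i=E(\xi_i)^{-1}C(\xi_i)$ acts on atom $i$. Admissibility gives $\partial_\theta p=2\,{\rm Re\,Tr}(\rho\,\mathbf EB)$. The Cauchy-Schwarz inequality then yields

$$
(\partial_\theta p)^2/p\le4\,{\rm Tr}(\rho\,B^\dagger\mathbf EB).
$$

After integration, each term $B_i^\dagger\mathbf EB_j$ with $i\ne j$ contains the factor $\int C=0$. The diagonal terms give Eq. (5).

For $h=F_z$ and $C=\dot E/2$, we have

$$
\alpha_C\le\frac1{e_-}\int\dot E^2=\frac{a^2(2-F_z^2)+4a_2^2F_z^2}{e_-},
$$

which proves Eq. (6).

For the two-image protocol, let $n_1$ atoms be imaged before imprinting and $n_2=N-n_1$ after it, with no interactions in between. Since $[\rho,L_z]=0$, we may subtract $(n_2/N)L_z$ from the generator. The two groups then carry weights $-n_2/N$ and $n_1/N$. Inserting these weights in $B$ replaces $N$ in Eq. (6) by the sum of their squares, which is $n_1n_2/N\le N/4$.

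Finally, we may allow an arbitrary many-body envelope $\Psi(\mathbf r_1,\dots,\mathbf r_N)\in(\mathbb C^3)^{\otimes N}$, keeping the spinors $\boldsymbol\zeta_j$ fixed. Suppose that its momenta along $x$ lie in $(-K/2,K/2)$. Bilinears in $\Psi$ then contain no nonzero harmonic of $K$. Integration over $x_i$ therefore replaces each periodic matrix function by its average, and the proof of Eq. (6) is unchanged.

## Appendix B: Proof of the theorem

Since the input state is arbitrary, we may take $\theta=0$. We write $M=M_\psi$ and $\kappa(\psi)=(v,M(1-M)^{-1}v)$.

For $u\perp\psi$ we have $\langle\psi|E|u\rangle=\langle\psi|(E-e_-)|u\rangle$. The Cauchy-Schwarz inequality gives $p_\psi s_u^2\le\langle u|(E-e_-)|u\rangle$, and hence $0\le M\le1-e_-$.

### 1. An admissible function adapted to $\psi$

Set

$$
u=(1-M)^{-1}v,\qquad f=s_u,\qquad w=Mu=\int fE\psi .
$$

These definitions imply

$$
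\int p_\psi f^2-\|w\|^2=(Mu,u-Mu)=\kappa(\psi),\qquad
\int p_\psi f s_v=(Mu,v)=\kappa(\psi). \tag{B1}
$$

Define $c(\xi)=\frac12E(\xi)[f(\xi)\psi-w]$. Then $\int c=0$, and

$$
2\,{\rm Re}\langle\psi|c\rangle=p_\psi(s_u-s_w)=p_\psi s_v=\langle\psi|\dot E|\psi\rangle .
$$

The vector $z=c-\frac12\dot E\psi$ therefore has zero average, and $\langle\psi|z\rangle$ is purely imaginary. It follows that

$$
C_\psi=\tfrac12\dot E+|z\rangle\langle\psi|-|\psi\rangle\langle z|-\langle\psi|z\rangle\,|\psi\rangle\langle\psi|
$$

is admissible and satisfies $C_\psi\psi=c$. Let $\alpha_\psi$ be the corresponding matrix in Eq. (5). By Eq. (B1),

$$
\langle\psi|\alpha_\psi|\psi\rangle=\int\langle f\psi-w|E|f\psi-w\rangle=\kappa(\psi). \tag{B2}
$$

We have $\|u\|\le\|v\|/e_-$ and $|f|\le e_+\|u\|/e_-$. Hence $\|\alpha_\psi\|\le A$, for a constant $A$ that depends only on $e_\pm$ and $\|h\|$.

### 2. Upper bound

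Choose $0<\beta<e_-$ and write $E=\beta+(1-\beta)E_\beta$. The following procedure has the same statistics as the image. Each atom is set aside independently with probability $\beta$ and assigned a random outcome. The other atoms are measured with $E_\beta$.

We now give the observer two additional pieces of information, which cannot decrease $\mathcal I$.

- The first is the set of $n$ atoms that were set aside.
- The second is the outcome $\psi$ of a measurement made on those atoms before imprinting.

For this measurement we take the elements $d_n|\psi\rangle\langle\psi|^{\otimes n}d\psi$, where $d_n=\binom{n+d-1}{d-1}$ and $d\psi$ is the uniform probability measure. They resolve the identity on the symmetric subspace, as used in state estimation and in the quantum de Finetti theorem [18].

The additional data have a distribution independent of $\theta$. The total Fisher information is therefore the average Fisher information of the conditional states of the other $N-n$ atoms.

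Let $\sigma$ be the one-body density matrix of such a conditional state, and let $\Delta=1-\langle\psi|\sigma|\psi\rangle$. Any $n+1$ atoms also occupy the symmetric subspace. At fixed $n<N$, the average over $\psi$ is thus

$$
\overline{\Delta}=1-\frac{d_n}{d_{n+1}}=\frac{d-1}{n+d}. \tag{B3}
$$

The function $C_\psi/(1-\beta)$ is admissible for $E_\beta$, and $E_\beta\ge E\,(1-\beta/e_-)/(1-\beta)$. Applying Eq. (5) to each conditional state gives

$$
\mathcal I\le\frac{\mathbb E\big[(N-n)\,{\rm Tr}(\sigma\alpha_\psi)\big]}{(1-\beta)(1-\beta/e_-)} ,
$$

where $\mathbb E$ averages over $n$ and $\psi$.

Next, insert the projector on $\psi$ and its complement between the factors of $\alpha_\psi^{1/2}\sigma^{1/2}$. The triangle inequality for the Hilbert-Schmidt norm, together with Eq. (B2), gives

$$
\sqrt{{\rm Tr}(\sigma\alpha_\psi)}\le\sqrt{\kappa_*}+\sqrt{A\Delta}.
$$

The binomial distribution of $n$ satisfies $\mathbb E[N-n]=(1-\beta)N$ and

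$$
\mathbb E\Big[\frac{N-n}{n+1}\Big]=\sum_{n<N}\binom N{n+1}\beta^n(1-\beta)^{N-n}\le\frac{1-\beta}\beta .
$$

Equation (B3) and Minkowski's inequality now yield

$$
\mathcal I\le\frac{\big[\sqrt{\kappa_*N}+\sqrt{(d-1)A/\beta}\,\big]^2}{1-\beta/e_-}.
$$

Taking $\beta=e_-N^{-1/3}$ proves $\mathcal I\le\kappa_*N+O(N^{2/3})$.

### 3. Attainability

Let $\psi$ maximize $\kappa$. We may assume $\kappa_*>0$, so that $w\ne0$. Consider the statistic $Y=\sum_if(\xi_i)$. Let $O=\int fE$, and let $\hat O$ be the corresponding collective operator. Then $O\psi=w$, $\langle\psi|O|\psi\rangle=0$, and

$$
\langle Y\rangle=\langle\hat O\rangle,\qquad
\langle Y^2\rangle=\langle\hat O^2\rangle+N\,{\rm Tr}\Big[\rho^{(1)}\Big(\int f^2E-O^2\Big)\Big]. \tag{B4}
$$

Take the state $\sum_{n\le n_0}c_n|N-n,n\rangle$ in the two modes $\psi$ and $w/\|w\|$, with $n_0$ and $c_n$ independent of $N$. As $N\to\infty$, $\rho^{(1)}$ tends to $|\psi\rangle\langle\psi|$. On this state, $\hat O$ acts as $\sqrt N\|w\|(b+b^\dagger)$ up to a vector of bounded norm, where $b$ lowers $n$.

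Equations (B1) and (B4) then give

$$
\frac{\partial_\theta\langle Y\rangle}N\to\kappa_*,\qquad
\frac{\langle Y^2\rangle}N\to\kappa_*+\|w\|^2\langle(b+b^\dagger)^2\rangle .
$$

The last expectation value can be made arbitrarily small by taking $c_n$ from a truncated squeezed vacuum. Hence $\liminf\mathcal I_N^{\max}/N\ge\kappa_*$, which completes the proof. ∎

## Appendix C: Estimates for the stripe measurement

For a unit vector $u\perp\psi$, write $[X]={\rm Re}\langle\psi|X|u\rangle$. Equation (4) gives

$$
(u,Mu)\le\frac{a^2([F_x]^2+[F_y]^2)+\frac12a_2^2([X_2]^2+[Y_2]^2)}{e_-}.
$$

Each sum of two squares is at most 1, because $F_x\cos\xi+F_y\sin\xi$ and $X_2\cos\xi+Y_2\sin\xi$ have unit norm. The choice $\psi=|0\rangle$, $u=F_x|0\rangle$ gives $(u,Mu)=a^2$. This proves Eq. (10).

For Eq. (11), rotate $\psi$ about $z$ so that $\langle F_y\rangle=0$ and $\langle F_x\rangle=r\ge0$. Uniformly in $\psi$,

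$$
(v,Mv)=a^2r^2+O(a^4),\qquad Mv=a^2rF_y\psi+O(a^3).
$$

The cubic terms in the first expression vanish on averaging over $\xi$. Since $\|M\|=O(a^2)$,

$$
\kappa(\psi)=(v,Mv)+a^4r^2\langle F_y^2\rangle+O(a^5).
$$

The maximizers of both $\kappa$ and $(v,Mv)$ have $r=1-O(a^2)$. They lie within $O(a)$ of the state $F_x=+1$, for which $\langle F_y^2\rangle=1/2$. Therefore $\kappa_*=\mathcal I_1+a^4/2+O(a^5)$.

For Eq. (12), let $x_\pm$ and $y_\pm$ be the root-mean-square values of $C_{\pm1,0}$ and $C_{0,\pm1}$. Admissibility requires $x_\pm+y_\pm\ge a$. Put $\mu^2=e_+\|\alpha_C\|/4$. The diagonal entries of $\alpha_C\ge(4/e_+)\int C^\dagger C$ give $x_+^2+x_-^2\le\mu^2$ and $y_\pm\le\mu$. Thus $a\le\mu(1+1/\sqrt2)$, which is Eq. (12).

## Appendix D: Solution of the critical echo

Write $Q=Q_{yz}$, and let $Q(t)$ evolve under $\lambda L^2/2N$. To first order, the echo state is $[1-i\theta Q(t)]|P\rangle$. The forward evolution has $L_z=0$, and the first-order term has $|L_z|=1$. The twisting term therefore only multiplies this term by a known phase. We compensate for it with a quadratic Zeeman pulse.

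Using $Q|P\rangle=-iL_x|P\rangle$ and $[L^2,L_x]=0$, we obtain

$$
S=-2\,{\rm Im}\langle P|Q(t)Q|P\rangle=\langle\{Q,L_x\}\rangle_t ,
$$

where $\langle\cdot\rangle_t$ refers to the forward-evolved state. We also have $i[L_x,N_0]=-Q$, and axial symmetry makes the contributions of $L_x^2$ and $L_y^2$ to $d\langle N_0\rangle/dt$ equal. Hence

$$
\frac{d\langle N_0\rangle}{dt}=-\frac\lambda N\langle\{Q,L_x\}\rangle_t ,
$$

which is the first equality in Eq. (13).

To evaluate it, represent $N$-boson states as homogeneous polynomials in the Cartesian creation operators $(x,y,z)$. Then $|P\rangle=z^N$ and $N_0=z\partial_z$. The overlap of a state with $|P\rangle$ is the value of its polynomial at $(0,0,1)$.

With $r^2=x^2+y^2+z^2$ and $\mu=z/r$, the polynomial $f_l=r^NP_l(\mu)$ has total spin $l$. The Legendre expansion of $\mu^N$ reads $z^N=\sum_lW_lf_l$. Moreover,

$$
N_0f_l=r^N\big[N\mu^2P_l+\mu(1-\mu^2)P_l'\big].
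$$

Comparing leading coefficients shows that $N_0f_l$ contains $f_{l+2}$ with coefficient

$$
(N-l)\frac{(l+1)(l+2)}{(2l+1)(2l+3)} .
$$

The Hermitian operator $N_0$ changes $l$ only by $0$ or $\pm2$, and the levels $l$ and $l+2$ differ in energy by $(2l+3)\lambda/N$. Therefore

$$
\langle N_0\rangle_t={\rm const}+2\sum_lW_l(N-l)\frac{(l+1)(l+2)}{(2l+1)(2l+3)}\cos\frac{(2l+3)\lambda t}{N}.
$$

Differentiation completes the proof of Eq. (13).

The weights obey

$$
\frac{W_{l+2}}{W_l}=\frac{2l+5}{2l+1}\,\frac{N-l}{N+l+3}.
$$

The last factor is at most $e^{-2l/N}$, and its logarithm equals $-2l/N+O(1/N)$ for $l=O(\sqrt N)$. The distribution of $y=l/\sqrt N$ thus converges to $ye^{-y^2/2}$, with uniform Gaussian tails. Consequently,

$$
\frac S{N^{3/2}}\to\int_0^\infty y^2e^{-y^2/2}\sin(\sqrt2\tau y)\,dy=-\frac{D''(\tau)}{\sqrt2}.
$$

The identity $D'=1-2\tau D$ gives Eq. (14).

For the magnification stage, we expand $Q(t')|P\rangle$ in $t'$. Since $\langle P|i[L_x,Q]|P\rangle=2N$, the first derivative is $2\lambda L_x|P\rangle$, up to a vector of bounded norm. The second derivative has bounded norm at all times. Indeed, $\|Q\|=N$, $Q$ changes $l$ by at most 2, and the transition frequencies are $O(\lambda l/N)=O(\lambda/\sqrt N)$. Hence

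$$
Q(t')|P\rangle=(1+2i\lambda t')\,Q|P\rangle+O(1).
$$

We choose the first quadratic Zeeman pulse to cancel the phase of the prefactor. Because $\|Q(t)|P\rangle\|\le N$, the slope of $\langle Q\rangle$ becomes $\Gamma S+O(N)$. Its variance at $\theta=0$ is $\Gamma^2N+o(N)$.

The second pulse maps $Q$ to $L_x$, and $\int E\cos\xi=aF_x/\sqrt2$. At $\theta=0$ the polar mode is depleted by only $O(1)$ atoms. Equation (B4) with $f=\cos\xi$ therefore gives

$$
\partial_\theta\langle Y\rangle=\frac{a\Gamma S}{\sqrt2}+O(N),\qquad
{\rm Var}\,Y=\frac N2\big(a^2\Gamma^2+1-a^2\big)+o(N).
$$

This proves Eq. (15).

## Appendix E: Stripe readout of the twisting echo

In the states $|\pm\rangle$ the positions are independent, with densities

$$
p_\pm=q\pm\sqrt2a\cos\xi,\qquad q=1+\tfrac12a_2\cos2\xi .
$$

Let $Z$ be the sign of $\prod_ip_+(\xi_i)-\prod_ip_-(\xi_i)$, and let $\hat Z=\int Z\,\mathbf E$. The relation $\Pi\,\mathbf E(\{\xi_i\})\,\Pi=\mathbf E(\{\xi_i+\pi\})$ implies $\Pi\hat Z\Pi=-\hat Z$.

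It follows that $\langle\pm|\hat Z|\pm\rangle=\pm V$, where $V$ is the total variation distance between the two image distributions. It also follows that $\hat Z\Pi$ is anti-Hermitian, so $\langle+|\hat Z|-\rangle$ is purely imaginary. The amplitudes in Eq. (16) are real, and the interference term drops out:

$$
\langle Z\rangle=-V\cos(2N\theta),\qquad {\rm Var}\,Z\le1-\langle Z\rangle^2 .
$$

This gives the first inequality in Eq. (17).

Next, $V\ge1-\big(\int\sqrt{p_+p_-}\big)^N$. Since $\sqrt{p_+p_-}\le q-a^2\cos^2\xi/q$,

$$
\int\sqrt{p_+p_-}\le1-\frac{a^2}{2+|a_2|}.
$$

Imperfect detection adds an outcome of probability $1-\eta$ that is independent of the state. This preserves the symmetry of $\hat Z$ and multiplies the last fraction by $\eta$. The second inequality in Eq. (17) follows.
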